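# A counting proof of the Diskin–Samotij isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diskin and Samotij proved an edge-isoperimetric inequality for arbitrary Cartesian products of graphs, using conditional entropy and Han's inequality. We give a short proof that uses neither. It rests on one count: the row sizes of a set $A$ sum to $|A|$, and so do its column sizes. The same argument gives a stronger theorem: every convex nonincreasing lower bound on edge expansion that holds for boxes holds for all sets.

## 1. Introduction

All graphs are finite and have at least one vertex. For a nonempty set $S$ of vertices of a graph $G$, write
$$\beta(S)=\frac{e_G(S,S^c)}{|S|},$$
where $e_G(S,S^c)$ counts the edges with exactly one endpoint in $S$. The graph will be clear from the context.

If $G$ has $m$ vertices, let $\psi_G$ be the largest convex function on $[0,\log m]$ such that $\psi_G(\log|S|)\le\beta(S)$ for every nonempty $S\subseteq V(G)$. It is the lower convex envelope of finitely many points with nonnegative heights, one of which is $(\log m,0)$. So it is continuous and nonnegative, and it vanishes at $\log m$.

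The product $G_1\square\cdots\square G_n$ has vertex set $V(G_1)\times\cdots\times V(G_n)$. Two vertices are adjacent if they differ in exactly one coordinate $i$ and their $i$th coordinates are adjacent in $G_i$. Put $m_i=|V(G_i)|$ and $N=m_1\cdots m_n$. For real $t\in[1,N]$, define
$$F_n(t)=\min\Big\{\sum_{i=1}^n\psi_{G_i}(h_i)\;:\;0\le h_i\le\log m_i,\ \ \sum_{i=1}^n h_i=\log t\Big\}.$$

**Theorem 1 (Diskin–Samotij [6]).** *Every nonempty set $A$ of vertices of $G_1\square\cdots\square G_n$ satisfies*
$$e(A,A^c)\ge |A|\cdot F_n(|A|).$$
*In particular, if $G_1=\cdots=G_n=G$, then $e(A,A^c)\ge|A|\cdot n\cdot\psi_G\big((\log|A|)/n\big)$.*

**Previous work.** Classical edge-isoperimetric inequalities for particular products are due to Harper [8] for hypercubes, Lindsey [9] for Hamming graphs, and Bollobás and Leader [2] for grids and tori. General products and powers were studied by Ahlswede and Cai [1], Chung and Tetali [4], Tillich [11], and Diskin, Erde, Kang and Krivelevich [5].

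The simplest earlier proof of Theorem 1 that I know is the original one. It extends an entropy argument for the hypercube presented by Boucheron, Lugosi and Massart [3, §4.4]. Samotij's 2026 survey [10] follows the same route for Hamming graphs. That proof takes a uniformly random point of $A$ and applies Jensen's inequality in each coordinate direction. It then identifies the expected logarithms of the fibre sizes with conditional entropies, and bounds their sum by Han's inequality [7]. Han's inequality in turn rests on the chain rule and on the fact that conditioning reduces entropy.

**What is new.** Section 2 proves Theorem 1 in full, replacing all of the information theory by the one-line count (2). The only tool is Jensen's inequality for a finite average. Section 3, which is not needed for Theorem 1, shows that the same argument gives a strictly stronger result.

Induction on the number of factors is a standard device; see, for example, [5]. Identity (1) below is the two-factor case of the edge count in [6], and we prove it here.

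## 2. Proof of Theorem 1

First note that **$F_n$ is convex and nonincreasing**. Indeed, $h\mapsto F_n(e^h)$ is convex, because the $\psi_{G_i}$ are convex and a convex combination of minimisers for two values of $h$ is feasible for the same combination of those values. This function is nonnegative and vanishes at its right endpoint, so convexity makes it nonincreasing. Composing it with the concave increasing function $\log$ preserves both properties.

We prove $\beta(A)\ge F_n(|A|)$ by induction on $n$. For $n=1$ this is the definition of $\psi_{G_1}$. For $n\ge2$, write the product as $H\square G_n$, where $H=G_1\square\cdots\square G_{n-1}$. The *rows* and *columns* of $A$ are
$$R_y=\{x\in V(H):(x,y)\in A\},\qquad C_x=\{y\in V(G_n):(x,y)\in A\}.$$

Every edge leaving $A$ either leaves a row within a copy of $H$ or leaves a column within a copy of $G_n$. Sharing the boundary of each row and each column equally among its points gives
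$$e(A,A^c)=\sum_{(x,y)\in A}\big(\beta(R_y)+\beta(C_x)\big).\tag{1}$$
Extending a sum from $A$ to all pairs $(x,y)$ gives
$$\sum_{(x,y)\in A}|R_y||C_x|\ \le\ \Big(\sum_y|R_y|\Big)\Big(\sum_x|C_x|\Big)=|A|^2.\tag{2}$$

For $(x,y)\in A$, the induction hypothesis and the definition of $\psi_{G_n}$ give
$$\beta(R_y)+\beta(C_x)\ \ge\ F_{n-1}(|R_y|)+\psi_{G_n}(\log|C_x|)\ \ge\ F_n(|R_y||C_x|),$$
where the last step takes $h_n=\log|C_x|$ in the minimum defining $F_n$. Now use (1), then the convexity of $F_n$, and finally (2) with the monotonicity of $F_n$:
$$\beta(A)\ \ge\ \frac1{|A|}\sum_{(x,y)\in A}F_n(|R_y||C_x|)\ \ge\ F_n\Big(\frac1{|A|}\sum_{(x,y)\in A}|R_y||C_x|\Big)\ \ge\ F_n(|A|).\tag{3}$$
This completes the induction.

If all factors equal $G$, convexity gives $\sum_i\psi_G(h_i)\ge n\,\psi_G\big(\frac1n\sum_i h_i\big)$, and the second assertion follows. ∎

## 3. A by-product: it suffices to check boxes

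A *box* is a nonempty set $B=B_1\times\cdots\times B_n$ with $B_i\subseteq V(G_i)$. Applying (1) to a nonempty product set gives $\beta(R\times C)=\beta(R)+\beta(C)$. Hence every box satisfies $\beta(B)=\sum_i\beta(B_i)$.

**Theorem 2.** *Let $f\colon[1,N]\to\mathbb R$ be convex and nonincreasing. If $\beta(B)\ge f(|B|)$ for every box $B$ in $G_1\square\cdots\square G_n$, then $\beta(A)\ge f(|A|)$ for every nonempty vertex set $A$. If $f$ is also strictly decreasing, then only boxes can attain equality.*

*Proof.* We induct on $n$. For $n=1$, every nonempty set is a box.

Let $n\ge2$ and keep the notation of Section 2. Fix a nonempty $C\subseteq V(G_n)$. The function
$$g_C(s)=f(s|C|)-\beta(C),\qquad 1\le s\le|V(H)|,$$
is convex and nonincreasing. Every box $R$ in $H$ satisfies $\beta(R)\ge g_C(|R|)$, by the hypothesis applied to $R\times C$. By induction, so does every nonempty $R\subseteq V(H)$. Thus
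$$\beta(R)+\beta(C)\ge f(|R||C|)$$
for all nonempty $R$ and $C$. Therefore (3) holds with $f$ in place of $F_n$, which proves the inequality.

Suppose that $f$ is strictly decreasing and $\beta(A)=f(|A|)$. Then the last step of (3) is an equality, and hence so is (2). This means that $A$ contains every pair $(x,y)$ for which $R_y$ and $C_x$ are nonempty, so $A=R\times C$ for some $R$ and $C$. Now $\beta(R)=g_C(|R|)$ and $g_C$ is strictly decreasing. By induction $R$ is a box, and so is $A$. ∎

**Comparison with Theorem 1.** Theorem 1 is the case $f=F_n$, since every box satisfies
$$\beta(B)=\sum_i\beta(B_i)\ge\sum_i\psi_{G_i}(\log|B_i|)\ge F_n(|B|).$$
Theorem 2 is strictly stronger, because it requires convexity only in $|A|$ rather than in $\log|A|$.

For example, in the $n$-dimensional hypercube $F_n(t)=n-\log_2t$, and a box of size $2^j$ has $\beta=n-j$. The piecewise linear function through the points $(2^j,n-j)$ has slopes $-2^{-j}$, so it is an admissible $f$. Since $F_n$ is strictly convex here, $f(t)>F_n(t)$ whenever $t$ is not a power of $2$. This example only compares the two general theorems, as the exact answer for the hypercube is classical [8, 9].

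**Comparison with the entropy proof.** For the uniform distribution on a set with two coordinates, Han's inequality says that the *geometric* mean of $|R_y||C_x|$ over $A$ is at most $|A|$. Inequality (2) says the same of the *arithmetic* mean. This is easier to prove, and its extra strength is what yields Theorem 2.

The count is available only because we split the product into two factors. Its direct analogue for the product of three fibre sizes is false. If $A$ consists of three axis-parallel lines of $k$ points through a common point, then that point alone contributes $k^3$, which exceeds $|A|^2=(3k-2)^2$ for $k\ge9$.
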